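\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.12in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}

\title[The 2-Hessian eigenvalue by completing a square]
{Convexity and the Brunn--Minkowski inequality for the 2-Hessian eigenvalue by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Li, Ma, Qiu and Salani that the first eigenfunction of the $2$-Hessian operator in a smooth bounded uniformly convex domain is strictly log-concave. The same argument gives their Brunn--Minkowski inequality for the eigenvalue, with its equality case. By completing a square, we write the equation in terms of second derivatives along vectors that depend affinely on a parameter. After that, only calculus and the maximum principle are needed.
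\end{abstract}

\maketitle

\section{Introduction}

The first Dirichlet eigenfunction of the Laplacian in a convex domain is log-concave, and the corresponding eigenvalue satisfies an inequality of Brunn--Minkowski type. Both facts go back to Brascamp and Lieb \cite{BL}. Colesanti \cite{Col} identified the cases of equality among convex bodies, and Salani \cite{Sa05} obtained the analogous inequality for the Monge--Amp\`ere eigenvalue.

Between these two operators lie the Hessian operators $\sigma_k(D^2u)$, the elementary symmetric functions of the eigenvalues of $D^2u$. We are concerned with $k=2$. A $C^2$ function $u$ is \emph{admissible} if $\Delta u\geq0$ and $\sigma_2(D^2u)\geq0$. Let $K\subset\mathbb R^n$, $n\geq3$, be a smooth bounded uniformly convex domain. By a theorem of Wang \cite{Wang}, there is exactly one number $\lambda(K)>0$ for which
\begin{equation}\label{eq:eigen}
\begin{cases}
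\sigma_2(D^2u)=\lambda(K)\,u^2,\quad u<0&\text{in }K,\\
u=0&\text{on }\partial K
\end{cases}
\end{equation}
has an admissible solution $u\in C^\infty(K)\cap C^{1,1}(\overline K)$, and this solution is unique up to a positive factor. In particular, $\lambda$ is translation invariant and $\lambda(\rho K)=\rho^{-4}\lambda(K)$.

The following two theorems are known. For $n=3$ they come from the work of Liu, Ma and Xu \cite{LMX} and of Salani \cite{Sa12}; see also \cite{MX}. For $n\geq4$ they are Theorems 1.1 and 1.2 of Li, Ma, Qiu and Salani \cite{LMQS}, and they first appeared in the preprint \cite{LMS}.

\begin{theorem}\label{thm:convex}
Let $K\subset\mathbb R^n$, $n\geq3$, be a smooth bounded uniformly convex domain, and let $u$ be an admissible solution of \eqref{eq:eigen}. Then $v=-\log(-u)$ satisfies $D^2v>0$ at every point of $K$.
\end{theorem}

\begin{theorem}\label{thm:bm}
Let $K_0,K_1\subset\mathbb R^n$, $n\geq3$, be smooth bounded uniformly convex domains, and let $t\in[0,1]$. Then
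\begin{equation}\label{eq:bm}
\lambda\bigl((1-t)K_0+tK_1\bigr)^{-1/4}\geq(1-t)\lambda(K_0)^{-1/4}+t\lambda(K_1)^{-1/4}.
\end{equation}
For $0<t<1$, equality holds exactly when $K_0$ and $K_1$ are homothetic.
\end{theorem}

The proof in \cite{LMQS} has three main ingredients. The theory of hyperbolic polynomials gives a convexity property of $\sigma_2(A^{-1})$. The constant rank theorem of Bian and Guan \cite{BG} gives strictness. A convex envelope is identified with $v$ by solving an auxiliary Dirichlet problem for Hessian measures and using the Rayleigh quotient. In \cite{LMS} a deformation of the domain replaces the last step. The first two ingredients also underlie the related results of \cite{CLM,LX,Xu}.

We use none of these tools. Our starting point is the identity in Lemma~\ref{lem:square}. It shows that, at a point where $Dv$ is parallel to $e_n$, the equation for $v$ reads
\begin{equation}\label{eq:bellman}
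\min_{\theta=(B,q,s)}\Bigl\{\sum_k\xi_k(\theta)^TD^2v\,\xi_k(\theta)-2s\sqrt{\lambda(K)}\Bigr\}=|Dv|^2,
\end{equation}
where the $\xi_k(\theta)$ are explicit vectors that are \emph{affine} in $\theta$. Averaging the minimizers $\theta$ at two points gives convexity and \eqref{eq:bm}. Differentiating the minimizer at one point gives $D^2v>0$. Apart from Wang's theorem, we rely only on Hopf's boundary lemma and standard facts about convex sets.

Several ideas are borrowed. Bellman forms of Hessian equations are due to Krylov \cite{Kry}, and Borell \cite{Bor} used control representations to prove Brunn--Minkowski inequalities. The two-point argument is that of Korevaar \cite{Kor} and Kennington \cite{Ken}, applied to an infimal convolution as in \cite{ALL,Sa12,CF}. For Schr\"odinger operators, log-concavity is deduced from the proof of the Brunn--Minkowski inequality in \cite{BCR}. Section~\ref{sec:strict} follows the principle of Caffarelli and Friedman \cite{CaF}. It treats the smallest eigenvalue as a viscosity supersolution, as in \cite{BIS,OY}, and varies the eigenvector, as in \cite{And}. Dividing $\sigma_2$ by the trace on $e_n^\perp$ is taken from \cite{LMS,LMQS}. What appears to be new is the affine representation \eqref{eq:bellman} and its use in each step. We do not treat the results of \cite{LMQS} on the torsion problem and on $\sigma_3$.

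Section~\ref{sec:prelim} contains notation and two standard lemmas, and Section~\ref{sec:square} the identity. In Section~\ref{sec:strict} we show that $D^2v\geq0$ implies $D^2v>0$. Theorems~\ref{thm:convex} and~\ref{thm:bm} are proved in Sections~\ref{sec:convex} and~\ref{sec:bm}.

\section{Preliminaries}\label{sec:prelim}

Let $S^n$ be the space of real symmetric $n\times n$ matrices. For $M\in S^n$ we write $M[\xi]=\xi^TM\xi$ and $|M|^2=\Tr(M^2)$, so that
\[
2\sigma_2(M)=(\Tr M)^2-|M|^2.
\]
Vector subscripts denote directional derivatives, as in $v_{\xi\eta}=\xi^TD^2v\,\eta$. The letter $C$ denotes a positive constant that may change from line to line.

Given $K$ and $u$ as in Theorem~\ref{thm:convex}, we put
\[
v=-\log(-u),\qquad W=D^2v-Dv\otimes Dv=\frac{D^2u}{|u|},\qquad\kappa=\sqrt{\lambda(K)}.
\]
Then $\sigma_2(W)=\kappa^2$ and $\Tr W>0$ in $K$, and $v\to+\infty$ at $\partial K$.

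\begin{lemma}\label{lem:boundary}
Let $d$ be the distance from $\partial K$. There is a constant $C$ such that, in $K$,
\[
|v+\log d|\leq C,\qquad e^v\leq C(1+|Dv|),\qquad\Tr W\leq C(1+|Dv|).
\]
\end{lemma}

\begin{proof}
Since $u\in C^1(\overline K)$ is negative and subharmonic in $K$, Hopf's lemma gives $Du\neq0$ on $\partial K$. Hence $|u|$ is comparable to $d$, and $|u|+|Du|\geq1/C$ on $\overline K$. These are the first two bounds. The third follows from the second, because $\Tr W=e^v\Delta u$ and $\Delta u$ is bounded.
\end{proof}

A function $\varphi$ \emph{touches $f$ from below at $z$} if it is $C^2$ near $z$, $\varphi\leq f$ near $z$, and $\varphi(z)=f(z)$. We need the strong maximum principle in the following form, and we recall Hopf's proof.

\begin{lemma}\label{lem:smp}
Let $f\geq0$ be continuous in $K$. Suppose that for every compact $E\subset K$ there is a constant $C$ with the following property: whenever $\varphi$ touches $f$ from below at $z\in E$, there is $a\in S^n$ such that
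\begin{equation}\label{eq:super}
C^{-1}I\leq a\leq CI,\qquad\Tr(aD^2\varphi)\leq C(\varphi+|D\varphi|)\quad\text{at }z.
\end{equation}
Then either $f\equiv0$ or $f>0$ in $K$.
\end{lemma}

\begin{proof}
Otherwise there is a closed ball $\{|x-y|\leq R\}\subset K$ such that $f$ is positive in its interior and vanishes at a point $z$ of its boundary. Let $E=\{R/2\leq|x-y|\leq R\}$ and $g=e^{-\alpha|x-y|^2}-e^{-\alpha R^2}$. For large $\alpha$ we have $\Tr(aD^2g)>C(g+|Dg|)$ on $E$ whenever $C^{-1}I\leq a\leq CI$. Choose $\varepsilon>0$ with $\varepsilon g\leq f$ on $\{|x-y|=R/2\}$, and let $\delta=\min_E(f-\varepsilon g)\leq0$. If $\delta<0$, then $\varepsilon g+\delta$ touches $f$ from below at an interior point of $E$. If $\delta=0$, it does so at $z$, because $g<0$ outside the ball. Both cases contradict \eqref{eq:super}.
\end{proof}

\section{An algebraic identity}\label{sec:square}

Fix an orthonormal basis $e_1,\dots,e_n$, put $m=n-1$, and identify $\mathbb R^m$ with $e_n^\perp$. Our parameters are the triples
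\[
\theta=(B,q,s)\in S^m\times\mathbb R^m\times\mathbb R,\qquad\text{with norm}\quad\|\theta\|^2=\tfrac12|B|^2+|q|^2+s^2.
\]
For $x\in\mathbb R^m$ let $J_{ij}x=x_ie_j-x_je_i$. We denote by $\xi_1(\theta),\dots,\xi_N(\theta)$ the vectors
\begin{equation}\label{eq:vectors}
e_n-q,\qquad se_l,\qquad\tfrac1{\sqrt2}(I-B)e_l,\qquad J_{ij}q,\qquad\tfrac1{\sqrt2}J_{ij}Be_l,
\end{equation}
where $1\leq l\leq m$ and $1\leq i<j\leq m$, and we set
\[
a(\theta)=\sum_{k=1}^N\xi_k(\theta)\otimes\xi_k(\theta).
\]
Three properties can be read off from \eqref{eq:vectors}:
\begin{itemize}
\item[(i)] each $\xi_k(\theta)$ is affine in $\theta$, and its $e_n$-component is constant;
\item[(ii)] $a(\theta)[p]=|p|^2$ if $p$ is a multiple of $e_n$;
\item[(iii)] $a(\theta)\geq0$, and $a(\theta)>0$ if $s>0$.
\end{itemize}

\begin{lemma}\label{lem:square}
Let $\kappa\geq0$ and
\[
W=\begin{pmatrix}M&b\\b^T&h\end{pmatrix}\in S^n,\qquad M\in S^m,\quad c:=\Tr M>0.
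\]
Put $\theta_W=c^{-1}(M,b,\kappa)$. Then, for every $\theta=(B,q,s)$,
\begin{equation}\label{eq:square}
\Tr\bigl(a(\theta)W\bigr)-2\kappa s=c\,\|\theta-\theta_W\|^2+\frac{\sigma_2(W)-\kappa^2}{c}.
\end{equation}
\end{lemma}

\begin{proof}
Lagrange's identity states that $\sum_{i<j}J_{ij}x\otimes J_{ij}x=|x|^2I-x\otimes x$ on $\mathbb R^m$. The five groups in \eqref{eq:vectors} therefore contribute
\[
q\otimes q+s^2I+\tfrac12(I-B)^2+\bigl(|q|^2I-q\otimes q\bigr)+\tfrac12\bigl(|B|^2I-B^2\bigr)
\]
to the upper left block of $a(\theta)$. Only the first vector contributes to the other blocks, so
\[
a(\theta)=\begin{pmatrix}\bigl(\|\theta\|^2+\frac12\bigr)I-B&-q\\-q^T&1\end{pmatrix}.
\]
Hence
\begin{align*}
\Tr\bigl(a(\theta)W\bigr)-2\kappa s
&=c\|\theta\|^2-\bigl(\Tr(BM)+2q\cdot b+2\kappa s\bigr)+\frac c2+h\\
&=c\|\theta-\theta_W\|^2-\frac{\frac12|M|^2+|b|^2+\kappa^2}{c}+\frac c2+h.
\end{align*}
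This is \eqref{eq:square}, since $\sigma_2(W)=ch+\frac12(c^2-|M|^2)-|b|^2$.
\end{proof}

Now take $W=W(x)$ and $\kappa$ from Section~\ref{sec:prelim}, and let $T=\Tr W=c+h$. From $T>0$ and $T^2=|W|^2+2\kappa^2$ we get $|h|<T$ and $2\kappa^2\leq T^2-h^2=c(T+h)$. Thus, in every orthonormal basis,
\begin{equation}\label{eq:c}
\kappa^2/T\leq c\leq2T.
\end{equation}
So $\theta_v(x):=\theta_{W(x)}$ is well defined and smooth in $K$, and \eqref{eq:square} becomes
\begin{equation}\label{eq:key}
\Tr\bigl(a(\theta)D^2v\bigr)-a(\theta)[Dv]-2\kappa s=c\,\|\theta-\theta_v\|^2\geq0\qquad\text{in $K$, for all }\theta=(B,q,s).
\end{equation}
This is all that we shall use about the equation. By \eqref{eq:c} we also have:
\begin{itemize}
\item[(iv)] on a compact subset of $K$, the function $\theta_v$ takes values in a compact subset of $\{s>0\}$ and has bounded derivatives, uniformly in the choice of basis.
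\end{itemize}

\section{The smallest eigenvalue of the Hessian}\label{sec:strict}

\begin{proposition}\label{prop:strict}
If $v$ is convex, then $D^2v>0$ in $K$.
\end{proposition}

\begin{proof}
Let $\mu\geq0$ be the smallest eigenvalue of $D^2v$. The function $v-|x|^2$ has an interior minimum, and $\mu\geq2$ there. It therefore suffices to check that $\mu$ satisfies the hypothesis of Lemma~\ref{lem:smp}.

Let $E\subset K$ be compact and let $\varphi$ touch $\mu$ from below at $z\in E$. Choose a unit vector $\eta$ with $D^2v(z)\eta=\mu(z)\eta$. Since $v_{\eta\eta}\geq\mu\geq\varphi$ near $z$, with equality at $z$,
\begin{equation}\label{eq:first}
Dv_\eta=\varphi\,\eta,\qquad Dv_{\eta\eta}=D\varphi\qquad\text{at }z.
\end{equation}
Fix a basis in which $Dv(z)$ is a multiple of $e_n$. For $r\in\mathbb R$ put $\theta(r)=\theta_v(z)+r\,\partial_\eta\theta_v(z)$. By (i),
\[
\xi_k(\theta(r))=\xi_k+r\zeta_k\qquad\text{with}\quad\zeta_k\cdot Dv(z)=0,
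\]
and by (iv) the vectors $\xi_k,\zeta_k$ are bounded by a constant depending only on $v$ and $E$. Define
\[
P_k(r)=D^2v(z+r\eta)[\xi_k+r\zeta_k],\qquad Q_k(r)=Dv(z+r\eta)\cdot(\xi_k+r\zeta_k).
\]
Apply \eqref{eq:key} at the point $z+r\eta$ with $\theta=\theta(r)$. The term $2\kappa s$ is affine in $r$, and $\|\theta(r)-\theta_v(z+r\eta)\|^2=O(r^4)$. Therefore
\begin{equation}\label{eq:second}
\sum_kP_k''(0)=\sum_k(Q_k^2)''(0).
\end{equation}

We estimate the two sides, dropping the index $k$ and evaluating at $z$. By \eqref{eq:first},
\[
Q'(0)=v_{\eta\xi}+v_\zeta=\varphi\,\eta\cdot\xi,\qquad Q''(0)=v_{\eta\eta\xi}+2v_{\eta\zeta}=\varphi_\xi+2\varphi\,\eta\cdot\zeta.
\]
As $Q(0)$ and $\varphi(z)=\mu(z)$ are bounded on $E$, the right side of \eqref{eq:second} is at most $C(\varphi+|D\varphi|)$. On the left side we may exchange the roles of $\xi$ and $\eta$:
\[
P''(0)=v_{\xi\xi\eta\eta}+4v_{\xi\eta\zeta}+2v_{\zeta\zeta}=\frac{d^2}{dr^2}\Big|_{r=0}D^2v(z+r\xi)[\eta+r\zeta].
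\]
For small $r$ we have $D^2v(z+r\xi)[\eta+r\zeta]\geq\varphi(z+r\xi)\,|\eta+r\zeta|^2$, with equality at $r=0$. Hence
\[
P''(0)\geq\varphi_{\xi\xi}+4\varphi_\xi\,\eta\cdot\zeta+2\varphi|\zeta|^2\geq\varphi_{\xi\xi}-C|D\varphi|.
\]
Summing over $k$ gives $\Tr(aD^2\varphi)\leq C(\varphi+|D\varphi|)$ at $z$, with $a=a(\theta_v(z))$. By (iii) and (iv), $C^{-1}I\leq a\leq CI$. This is \eqref{eq:super}.
\end{proof}

\section{Proof of Theorem \ref{thm:convex}}\label{sec:convex}

We work with two domains, since this costs nothing and also gives Theorem~\ref{thm:bm}. Let $K_0,K_1$ be smooth bounded uniformly convex domains with
\[
\lambda(K_0)=\lambda(K_1)=1,
\]
and let $t_0,t_1>0$ with $t_0+t_1=1$. The domain $K=t_0K_0+t_1K_1$ is smooth and uniformly convex as well, as one sees by adding support functions \cite[Section 2.5]{Sch}. Let $v_0,v_1,v$ be the logarithmic transforms of eigenfunctions of $K_0,K_1,K$, and let $\kappa=\sqrt{\lambda(K)}$.

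\subsection{The infimal convolution}
Put $V(x_0,x_1)=t_0v_0(x_0)+t_1v_1(x_1)$ and
\[
w(z)=\min\{V(x_0,x_1):\ x_i\in K_i,\ t_0x_0+t_1x_1=z\},\qquad z\in K.
\]
The sublevel sets of $V$ are compact subsets of $K_0\times K_1$. So the minimum is attained, at what we call an \emph{optimal pair} for $z$, and the sublevel sets of $w$ are compact. Also $w(z+y)\leq V(x_0+y,x_1+y)$ for small $y$, so $w$ is upper semicontinuous. Thus $w$ is continuous, and optimal pairs stay in a compact subset of $K_0\times K_1$ when $z$ stays in a compact subset of $K$.

The distances from the boundaries of $K,K_0,K_1$ satisfy
\[
d(z)\geq t_0d_0(x_0)+t_1d_1(x_1)\geq d_0(x_0)^{t_0}d_1(x_1)^{t_1}.
\]
Lemma~\ref{lem:boundary} then gives
\begin{equation}\label{eq:lower}
w\geq v-C\qquad\text{in }K.
\end{equation}

\begin{lemma}\label{lem:touch}
Suppose that $\psi$ is $C^2$ near $z$ and that $w-\psi$ has a local minimum at $z$. Let $(x_0,x_1)$ be an optimal pair for $z$, and let $p=D\psi(z)$. Choose a basis in which $p$ is a multiple of $e_n$, and put
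\[
\theta_i=\theta_{v_i}(x_i),\qquad\theta=(B,q,s)=t_0\theta_0+t_1\theta_1.
\]
Then $Dv_0(x_0)=Dv_1(x_1)=p$ and
\begin{equation}\label{eq:touch}
\Tr\bigl(a(\theta)D^2\psi(z)\bigr)\leq|p|^2+2s,\qquad0<s\leq C(1+|p|),
\end{equation}
where $C$ depends only on $v_0$ and $v_1$.
\end{lemma}

\begin{proof}
The function
\[
G(y_0,y_1)=V(y_0,y_1)-\psi(t_0y_0+t_1y_1)
\]
has a local minimum at $(x_0,x_1)$. Hence $Dv_i(x_i)=p$, and $D^2G\geq0$ at that point. Let $s_i$ be the last component of $\theta_i$. By \eqref{eq:key} and (ii),
\[
\Tr\bigl(a(\theta_i)D^2v_i(x_i)\bigr)=|p|^2+2s_i.
\]
By (i), $t_0\xi_k(\theta_0)+t_1\xi_k(\theta_1)=\xi_k(\theta)$. Consequently
\begin{equation}\label{eq:sum}
0\leq\sum_kD^2G\bigl[(\xi_k(\theta_0),\xi_k(\theta_1))\bigr]=|p|^2+2s-\Tr\bigl(a(\theta)D^2\psi(z)\bigr).
\end{equation}
Finally, \eqref{eq:c} and Lemma~\ref{lem:boundary}, applied to $v_i$, give $0<s_i\leq C(1+|p|)$.
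\end{proof}

\subsection{Comparison with the eigenfunction}

\begin{proposition}\label{prop:compare}
We have $\lambda(K)\leq1$. If $\lambda(K)=1$, then $w-v$ is constant.
\end{proposition}

\begin{proof}
\emph{Step 1: the inequality.} Let $\frac12\leq\tau<1$. By \eqref{eq:lower}, $w-\tau v\to+\infty$ at $\partial K$, so this function attains its minimum at some $z_\tau\in K$. Apply Lemma~\ref{lem:touch} there with $\psi=\tau v$. Since $Dv(z_\tau)=p/\tau$ is a multiple of $e_n$, \eqref{eq:key} and \eqref{eq:touch} give
\[
\tau\bigl(|Dv|^2+2\kappa s\bigr)\leq\tau\Tr\bigl(a(\theta)D^2v\bigr)\leq\tau^2|Dv|^2+2s\qquad\text{at }z_\tau,
\]
that is,
\begin{equation}\label{eq:tau}
\tau(1-\tau)|Dv(z_\tau)|^2\leq2s(1-\tau\kappa).
\end{equation}
As $s>0$, we get $\tau\kappa\leq1$. Letting $\tau\to1$ gives $\kappa\leq1$.

\emph{Step 2: if $\kappa=1$, then $w-v$ attains its infimum.} Now \eqref{eq:tau} and \eqref{eq:touch} give
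\[
\tau|Dv(z_\tau)|^2\leq2s\leq C\bigl(1+|Dv(z_\tau)|\bigr).
\]
So $Dv(z_\tau)$ is bounded independently of $\tau$, and by Lemma~\ref{lem:boundary} so is $v(z_\tau)$. The points $z_\tau$ therefore stay in a compact subset of $K$. Any limit point $z_*$ as $\tau\to1$ minimizes $w-v$.

\emph{Step 3: if $\kappa=1$, then $w-v$ is constant.} Let $f=w-v-(w-v)(z_*)\geq0$, and let $\varphi$ touch $f$ from below at $z$. Apply Lemma~\ref{lem:touch} with $\psi=v+\varphi$, and write $a=a(\theta)$. Subtracting \eqref{eq:key} from \eqref{eq:touch}, and using (ii) and $Dv=p-D\varphi$, we obtain
\[
\Tr(aD^2\varphi)\leq a[p]-a[p-D\varphi]\leq2\,p^Ta\,D\varphi\qquad\text{at }z.
\]
When $z$ ranges over a compact set, so do $x_0$ and $x_1$. Hence $p=Dv_0(x_0)$ is bounded, and $C^{-1}I\leq a\leq CI$ by (iii) and (iv). Lemma~\ref{lem:smp} applies, and $f(z_*)=0$ forces $f\equiv0$.
\end{proof}

\subsection{Conclusion}

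\begin{proof}[Proof of Theorem \ref{thm:convex}]
After a dilation, $\lambda(K)=1$. Take $K_0=K_1=K$, $v_0=v_1=v$ and $t_0=t_1=\frac12$. By Proposition~\ref{prop:compare}, $w-v$ is constant. Since $\min v\leq w\leq v$, the constant is zero. Thus
\[
v\Bigl(\frac{x+y}2\Bigr)=w\Bigl(\frac{x+y}2\Bigr)\leq\frac{v(x)+v(y)}2\qquad\text{for all }x,y\in K.
\]
So $v$ is convex, and Proposition~\ref{prop:strict} gives $D^2v>0$.
\end{proof}

\section{Proof of Theorem \ref{thm:bm}}\label{sec:bm}

We may assume $0<t<1$. Put
\[
\rho_i=\lambda(K_i)^{-1/4},\qquad\rho=(1-t)\rho_0+t\rho_1,\qquad t_0=\frac{(1-t)\rho_0}{\rho},\qquad t_1=\frac{t\rho_1}{\rho}.
\]
The domains $\rho_i^{-1}K_i$ have eigenvalue $1$, and their combination with weights $t_0,t_1$ is $\rho^{-1}((1-t)K_0+tK_1)$. By Proposition~\ref{prop:compare} this domain has eigenvalue at most $1$, which is \eqref{eq:bm}. For homothetic domains, equality follows from the scaling of $\lambda$.

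Conversely, suppose that equality holds. After the rescaling above we are in the setting of Section~\ref{sec:convex} with $\lambda(K)=1$, so $w-v$ is constant. We show that the rescaled domains, still called $K_0$ and $K_1$, are translates.

By Theorem~\ref{thm:convex}, $Dv_i:K_i\to\mathbb R^n$ is injective and has invertible derivative. It is onto, because $v_i(x)-p\cdot x$ has an interior minimum for every $p$. Fix $p\in\mathbb R^n$ and put
\[
x_i=(Dv_i)^{-1}(p),\qquad H_i=D^2v_i(x_i),\qquad z=t_0x_0+t_1x_1.
\]
By the convexity of $v_0$ and $v_1$, the pair $(x_0,x_1)$ is optimal for $z$. Apply Lemma~\ref{lem:touch} with $\psi=v$; in particular $Dv(z)=p$. By \eqref{eq:key}, the right side of \eqref{eq:sum} is nonpositive. Since $D^2G\geq0$, every vector $(\xi_k(\theta_0),\xi_k(\theta_1))$ lies in the kernel of $D^2G$. This means that
\begin{equation}\label{eq:kernel}
H_0\,\xi_k(\theta_0)=D^2v(z)\,\xi_k(\theta)=H_1\,\xi_k(\theta_1)\qquad\text{for all }k.
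\end{equation}

Write $\theta_i=(B_i,q_i,s_i)$. The matrices $H_i$ and $H_i-p\otimes p$ have the same first $m$ columns, so the definition of $\theta_i$ gives
\[
H_i(s_ie_l)=B_ie_l+(q_i\cdot e_l)e_n\qquad(1\leq l\leq m).
\]
Thus \eqref{eq:kernel} for the vectors $se_l$ says that $B_0=B_1=B$ and $q_0=q_1=q$. By \eqref{eq:kernel} again, $H_0$ and $H_1$ agree on $e_n-q$ and on the vectors $(I-B)e_l$. Since $B>0$, $\Tr B=1$ and $m\geq2$, the matrix $I-B$ is invertible. So these vectors span $\mathbb R^n$, and $H_0=H_1$.

As $p$ was arbitrary, the map $(Dv_0)^{-1}-(Dv_1)^{-1}$ has zero derivative on $\mathbb R^n$, and is constant. The two maps have ranges $K_0$ and $K_1$, which are therefore translates. \qed

\begin{remark}
The matrix theorem on which \cite{LMQS} rests, Theorem 3.1 there, was not needed above, but it also follows from Lemma~\ref{lem:square}. It states that
\[
\Phi(A)=\frac{\sigma_2(A^{-1})}{\Tr\bigl((I-e_n\otimes e_n)A^{-1}\bigr)}
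\]
is convex on positive definite matrices, and strictly convex if $n\geq4$. Indeed, \eqref{eq:square} with $\kappa=0$ gives $\Phi(A)=\min_\theta\sum_kA^{-1}[\xi_k(\theta)]$. The function $A^{-1}[\xi]=\max_y(2\xi\cdot y-A[y])$ is jointly convex in $(A,\xi)$, so $\Phi$ is convex.

Suppose that $\Phi$ is affine on the segment from $A_0$ to $A_1$, and let $\theta_i=(B_i,q_i,0)$ be the minimizer for $A_i$. Equality in the joint convexity forces the maximizers $y=A_i^{-1}\xi_k(\theta_i)$ to agree for $i=0,1$. So $L=A_1A_0^{-1}$ maps each $\xi_k(\theta_0)$ to $\xi_k(\theta_1)$, and $LJB_0=JB_1$ for every skew-symmetric $J$ on $\mathbb R^m$. As $B_0$ and $B_1$ are invertible, $L$ preserves every $2$-plane in $\mathbb R^m$. If $m\geq3$, it is then a scalar $\gamma$ on $\mathbb R^m$. Hence $B_1=\gamma B_0$, and $\gamma=1$ because both traces are $1$. Next, $Jq_0=Jq_1$ for all $J$ gives $q_0=q_1$, so $L$ also fixes $e_n-q_0$. Thus $L=I$ and $A_0=A_1$.
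\end{remark}

\end{document}
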